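\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{The local net of the sine-Gordon model from a first order estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Haag-Kastler net of the sine-Gordon model in the finite regime, due to Bahns, Fredenhagen and Rejzner, is obtained by an elementary argument. Averaging the free field over the cells of a light-cone lattice turns the S-matrix into a finite product of unitaries, for which causal factorization is a reordering of commuting factors. All orders are then controlled by one estimate on the first order term, which follows from the Weyl relations and the Schwarz lemma. The perturbation series turns out to converge in operator norm, and so does the mass expansion of the Thirring model.
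\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sine-Gordon model describes a scalar field in two dimensions with the interaction $\lambda\cos a\Phi$. If $\rho=\hbar a^2/4\pi$ is smaller than $1$, normal ordering removes all ultraviolet divergences. Two lines of work on this regime are relevant here.

The older one is Euclidean. Fr\"ohlich \cite{Fr} treated the coefficients of the perturbation series as partition functions of a Coulomb gas and bounded their growth by means of Cauchy's determinant identity. The equivalence with the massive Thirring model \cite{Coleman,Mandelstam} was established in this setting, in finite volume, by Benfatto, Falco and Mastropietro \cite{BFM}.

The second line stays in Minkowski space. Bahns and Rejzner \cite{BR} carried Fr\"ohlich's estimate over to Lorentzian signature. Building on this, Bahns, Fredenhagen and Rejzner \cite{BFR} realized the local S-matrices as unitaries on the Hilbert space of Derezi\'nski and Meissner \cite{DM}, proved Bogoliubov's factorization relation, and obtained the net of von Neumann algebras together with its relation to the Thirring model. Their proof has three layers. Unitarity and factorization are first taken from causal perturbation theory \cite{EG}, as identities of formal power series. The term of order $n$ is then estimated, on a dense domain, by a Coulomb gas integral over $2n$ points. Finally the formal identities are transferred to operators, which requires the estimate also for sources and for products of S-matrices. The later treatments of the massive model \cite{BPR} and of de Sitter space \cite{CFM} follow this pattern.

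In this paper we prove the theorem of \cite{BFR} without these three layers. We average the field over the cells of a light-cone lattice. The lattice S-matrix is a finite product of unitaries, and it satisfies Bogoliubov's relation \emph{exactly}. The averaged exponentials along a light ray commute up to the phase $e^{i\pi\rho}$. This fact alone bounds a sum of $N$ of them by a multiple of $N^{1-\rho/2}$, which is just what is needed to compensate the normal ordering constant. The first order term is therefore bounded uniformly in the lattice spacing, and cutting rectangles in half extends the bound to all orders:
\[
\|S_n(g)\|\le C^n\,(n!)^{\rho/2-1}\ .
\]
This holds in operator norm, so the identities pass to the limit without any question of domains. Of the Coulomb gas we only need that its Boltzmann factor is locally integrable for each fixed $n$, with no control of the constants. The bound implies that of \cite{BFR}, which is $C^n(n!)^{1/p-1}$, $1<p<1/\rho$, on the vectors of a dense domain.

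Several ingredients have a history. It is known from comparison with free fermions that smeared chiral vertex operators of small charge are bounded \cite{BMT,Rehren,CS}, and Constantinescu and Scharf \cite{CS} suggested that this should bear on the sine-Gordon series. Lemma~\ref{lem:sector} is a lattice counterpart of that fact, with a different proof. The step from first order to all orders is the mechanism of Young integration \cite{Young,Lyons}, in the form of a halving recursion as in \cite{Gubinelli}. Light-cone lattices are familiar from integrable discretizations \cite{DdV,FV}, and the pairing of nearest opposite charges appears in \cite{LRV}. The passage from S-matrices to a net \cite{BF,CF} and the bosonization formulae \cite{Mandelstam,BFR} are not new, and we include their proofs for completeness. The local normality theorem of \cite{BFR} concerns the free field, plays no role in the construction, and is not revisited.

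Section 2 introduces the lattice and contains the first order estimate. In Section 3 we construct the S-matrices (Theorem~\ref{thm:S}) and the net (Theorem~\ref{thm:net}). Section 4 treats the Thirring model, and the appendix the time-slice property.

\section{Free massless field on a light-cone lattice}

We set $\hbar=1$ and fix $a>0$ with
\[
\rho=\frac{a^2}{4\pi}<1\ ,\qquad \gamma=1-\frac\rho2>\frac12\ .
\]

\subsection{The algebra}
On two-dimensional Minkowski space $\M$ we use the coordinates $u=x^0+x^1$ and $v=x^0-x^1$. The commutator function and the Hadamard kernel are
\[
\Delta(x,x')=-\tfrac14\big(\sgn(u-u')+\sgn(v-v')\big)\ ,\qquad
H(x,x')=-\tfrac1{4\pi}\big(\ln|u-u'|+\ln|v-v'|\big)\ .
\]
We put $w=H+\frac i2\Delta$. The retarded propagator acts by $(\Delta_Rh)(x)=-\frac12\int_{J_-(x)}h$. The Feynman propagator $\Delta_F$ is the symmetric kernel which equals $w(x,x')$ for $u>u'$.

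A representation of the free field is a family of unitaries $W(f)=e^{i\Phi(f)}$, labeled by real, bounded, measurable functions of compact support, such that
\begin{align}
W(f)W(f')&=e^{-\frac i2\langle f,\Delta f'\rangle}\,W(f+f')\ ,\label{weyl}\\
W(f)&=1\quad\text{if $f$ integrates to zero along every light ray.}\label{wave}
\end{align}
The second condition is the wave equation. Normal ordering is defined by $\no{W(f)}=e^{\frac12\langle f,Hf\rangle}W(f)$, and \eqref{weyl} becomes Wick's rule
\begin{equation}\label{wick}
\no{W(f)}\ \no{W(f')}=e^{-\langle f,wf'\rangle}\,\no{W(f+f')}\ .
\end{equation}

\subsection{Representations}
Only one property of the representation will enter the construction of the S-matrices.

\begin{defi}\label{def:adm}
A representation is \emph{admissible} if there is a dense subspace $D$ with the following property. For $\Psi,\Psi'\in D$ and each fixed value of $\int f$, the matrix element $\langle\Psi',\no{W(f)}\Psi\rangle$ is a continuous function of finitely many pairings $\langle f,\chi_i\rangle$ with continuous functions $\chi_i$.
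\end{defi}

Letting $f$ tend to a finite combination $\mu$ of point measures then defines $\no{W(\mu)}$ as a form on $D\times D$. Moreover, if $f_n\to f$ boundedly almost everywhere, with supports in a fixed compact set and $\int f_n=\int f$, then $W(f_n)\to W(f)$ weakly, and hence strongly. So the von Neumann algebra $\fM(\cO)$ generated by the $W(f)$ with $\supp f$ in an open set $\cO$ is already generated by those with smooth $f$.

The representation of \cite{DM} which is used in \cite{BFR} acts on $\mathcal H_0\otimes L^2(\R)$ by
\begin{equation}\label{DM}
W(f)=e^{i\varphi(f-\psi\int f)}\otimes e^{i(q\int f-p\langle f,\Delta\psi\rangle)}\ .
\end{equation}
Here $\psi$ is a fixed real test function with integral $1$, and $[q,p]=i$. The field $\varphi$ is the Fock field on $\mathcal H_0$, with vacuum $\Omega_0$ and two-point function $w$, defined on functions with integral $0$. Let $D$ be spanned by the vectors $W(f_1)(\Omega_0\otimes\xi)$ with smooth $f_1$. Up to a phase depending on pairings $\langle f,\Delta f_i\rangle$, the matrix element of $W(f)$ between two such vectors is
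\[
e^{-\frac12\langle f+k,H(f+k)\rangle}\,\big\langle\xi',e^{i(q\int f'-p\langle f',\Delta\psi\rangle)}\xi\big\rangle\ ,\qquad f'=f+f_1-f_2\ ,\quad k=f_1-f_2-\psi\textstyle\int f'\ .
\]
Normal ordering cancels the term $\langle f,Hf\rangle$, so the representation is admissible.

The same formulae apply if $L^2(\R)$, on which $p$ acts by multiplication, is replaced by $\ell^2(\R)$. This gives the vacuum representation of \cite{DM}, which is admissible as well. In both representations each proper orthochronous Poincar\'e transformation $L$ is implemented by a unitary $U_L$ with $U_LW(f)U_L^*=W(L_*f)$ \cite{DM}.

\subsection{Cell averages}
Let $\eps\le1$ be a power of $2$. We divide $\M$ into the cells
\[
c=c_{jk}=\{j\eps\le u<(j+1)\eps\,,\ k\eps\le v<(k+1)\eps\}\ ,
\]
with centers $x_c$ and volume $|c|=\eps^2/2$. Let $\delta_c$ be the indicator function of $c$ divided by $|c|$, and set
\begin{equation}\label{V}
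U_c=W(a\delta_c)\ ,\qquad V_c=\no{W(a\delta_c)}=e^{3\rho/2}\,\eps^{-\rho}\,U_c\ .
\end{equation}
For $c=c_{jk}$ and $c'=c_{j'k'}$ we have
\begin{equation}\label{latticeDelta}
\Delta_{cc'}:=\langle\delta_c,\Delta\delta_{c'}\rangle=-\tfrac14\big(\sgn(j-j')+\sgn(k-k')\big)\ ,\qquad U_cU_{c'}=e^{-ia^2\Delta_{cc'}}U_{c'}U_c\ .
\end{equation}
Along a row or a column of the lattice the $U_c$ thus commute up to the phase $e^{i\pi\rho}$. This forces cancellations in their sum.

\begin{lemma}\label{lem:sector}
Let $U_1,\dots,U_N$ be unitaries with $U_jU_k=e^{i\pi\rho}U_kU_j$ for $j>k$. Then
\[
\|U_1+\dots+U_N\|^2\le\frac{9}{\cos(\pi\rho/2)}\,N^{2-\rho}\ .
\]
\end{lemma}

\begin{proof}
Let $\beta=\pi\rho/2$, let $\Psi$ be a unit vector, and consider the polynomial
\[
P(z)=\frac N{\cos\beta}+2e^{i\beta}\sum_{j>k}z^{j-k}\langle\Psi,U_j^*U_k\Psi\rangle\ .
\]
Since $U_kU_j^*=e^{2i\beta}U_j^*U_k$ for $j>k$, we have for $|z|=1$
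\[
\re\big(e^{-i\beta}P(z)\big)=\Big\|\sum_j\bar z^jU_j\Psi\Big\|^2\ ,\qquad
\re\big(e^{i\beta}P(z)\big)=\Big\|\sum_jz^jU_j^*\Psi\Big\|^2\ .
\]
Both real parts are nonnegative on the circle and equal $N$ at $0$, so they are positive in the open disc. There $P$ takes its values in the sector $|\arg P|<\frac\pi2(1-\rho)$, and $(P/P(0))^{1/(1-\rho)}$ has positive real part. The Schwarz lemma gives
\[
|P(z)|\le P(0)\Big(\frac{1+|z|}{1-|z|}\Big)^{1-\rho}\ ,\qquad|z|<1\ .
\]
As $P$ has degree less than $N$, the maximum principle applies to $P(z)/z^N$ outside the circle of radius $r=N/(N+1)$. Hence
\[
\Big\|\sum_jU_j\Psi\Big\|^2\le|P(1)|\le r^{-N}\max_{|z|=r}|P(z)|\le\frac{eN}{\cos\beta}\,(2N+1)^{1-\rho}\ .\qedhere
\]
\end{proof}

A \emph{discretization} of $g\in C_c^\infty(\M,\C)$ is a family of numbers $g_c$, one for each cell of each lattice, with $g_c=g(x_c)+O(\eps)$ uniformly and $g_c=0$ for cells outside a fixed square $R_0=\{-\ell\le u,v<\ell\}$. We take $\ell\ge1$ to be a power of $2$ and write
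\[
L_c=|c|\,(g_cV_c+\bar g_cV_c^*)\ .
\]

\begin{lemma}\label{lem:first}
For each discretization there is a constant $A$, independent of $\eps$, such that for every rectangle of cells $R\subset R_0$
\[
\Big\|\sum_{c\subset R}L_c\Big\|\le A\,|R|^\gamma\ .
\]
\end{lemma}

\begin{proof}
Relabel the cells of $R$ by $1\le j\le N_1$, $1\le k\le N_2$, and let $N=N_1N_2$. By \eqref{V}, $|c|V_c$ is a constant multiple of $\eps^{2\gamma}U_c$, so we have to show that $\|\sum g_cU_c\|\le\mathrm{const}\,N^\gamma$. Replacing $g_c$ by $g(x_c)$ costs $O(\eps N)$, and $\eps N\le2\ell N^{1/2}\le2\ell N^\gamma$. Since $g$ has an integrable Fourier transform, it then suffices to bound $\sum y^jz^kU_{jk}$ uniformly in $|y|=|z|=1$.

The function $\delta_{jk}-\delta_{j0}+\delta_{00}-\delta_{0k}$ integrates to zero along every light ray. By \eqref{weyl} and \eqref{wave}, $U_{jk}=\zeta\,U_{j0}U_{00}^*U_{0k}$ with a phase $\zeta$, and by \eqref{latticeDelta} this phase is the same for all $j,k\ge1$. Therefore
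\[
\sum_{j,k}y^jz^kU_{jk}=\zeta\,\Big(\sum_jy^jU_{j0}\Big)\,U_{00}^*\,\Big(\sum_kz^kU_{0k}\Big)\ ,
\]
and Lemma~\ref{lem:sector} applies to both brackets.
\end{proof}

\section{Interacting local net}

\subsection{The S-matrix}
As in \cite{BFR}, the test objects are pairs $F=(g,h)$ in the space $\sD=C_c^\infty(\M,\C)\oplus C_c^\infty(\M,\R)$, and $F$ stands for the interaction $\int(g\,\no{e^{ia\Phi}}+\bar g\,\no{e^{-ia\Phi}}+h\Phi)$. With $g_+=g$ and $g_-=\bar g$, the term of order $n$ in the time ordered exponential for $h=0$ is the form
\begin{equation}\label{Sn}
S_n(g)=\frac{i^n}{n!}\sum_{\sigma\in\{\pm\}^n}\int\prod_jg_{\sigma_j}(x_j)\;e^{-a^2\sum_{j<k}\sigma_j\sigma_k\Delta_F(x_j,x_k)}\;\no{W\big(a\textstyle\sum_j\sigma_j\delta_{x_j}\big)}\;dx\ .
\end{equation}
The source $h$ is summed in closed form. Since $\Delta_F(x',x)-w(x',x)=i\Delta_R(x,x')$, Wick's rule gives the time ordered exponential as
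\begin{equation}\label{S}
S(g,h)=e^{-\frac i2\langle h,\Delta_Rh\rangle}\,W(h)\sum_{n=0}^\infty S_n\big(g\,e^{-ia\Delta_Rh}\big)\ .
\end{equation}
This is the series which has to be summed.

\subsubsection{Causal factorization on the lattice}
Products over cells are always ordered lexicographically in $(j,k)$, increasing from right to left. With $g_c=g(x_c)$ and $h_c=\int_ch$ we define the unitary
\begin{equation}\label{circuit}
S_\eps(F)=\prod_cW(h_c\delta_c)\,e^{iL_c}\ .
\end{equation}
Only finitely many factors differ from $1$, and the factor at $c$ depends only on the restriction of $F$ to $c$.

We say that $c_{j'k'}$ precedes $c_{jk}$ if $j'\le j$ and $k'\le k$. If neither of two cells precedes the other, their factors commute by \eqref{latticeDelta}. Suppose that a set of cells $\mathcal P$ contains all predecessors of its elements. A factor from $\mathcal P$ which stands to the left of a factor from outside $\mathcal P$ then commutes with it. Thus the product splits,
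\begin{equation}\label{split}
\prod_c=\prod_{c\notin\mathcal P}\ \prod_{c\in\mathcal P}\ .
\end{equation}

\begin{lemma}\label{lem:causal}
If $\supp F$ does not meet $J_-(\supp B)$, then for all $K\in\sD$ and all small $\eps$
\[
S_\eps(F+K+B)=S_\eps(F+K)\,S_\eps(K)^*\,S_\eps(K+B)\ .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ consist of the predecessors of the cells which meet $\supp B$. They lie within a distance $O(\eps)$ of the closed set $J_-(\supp B)$, so for small $\eps$ they miss $\supp F$. By \eqref{split} the four operators are, in the order written, of the form $X'Y'$, $X'Y$, $XY$ and $XY'$, with unitary factors.
\end{proof}

\subsubsection{Convergence}
For a discretization of $g$ we define $S_{n,\eps}$ by
\[
\prod_ce^{izL_c}=\sum_{n=0}^\infty z^nS_{n,\eps}\ .
\]

\begin{prop}\label{prop:bound}
There is a constant $C$ with $\|S_{n,\eps}\|\le C^n(n!)^{-\gamma}$ for all $n$ and $\eps$.
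\end{prop}

\begin{proof}
Let $R\subset R_0$ be a rectangle of cells whose side lengths are powers of $2$, and let $S_n^R$ be the coefficient of $z^n$ in the product over $c\subset R$. Put $\theta=(1-2^{1-2\gamma})/7$, which is positive because $\gamma>\frac12$, and $t_R=A|R|^\gamma/\theta$. We show by induction on the number of cells that
\begin{equation}\label{ind}
\|S_n^R\|\le\frac{\theta\,t_R^n}{n^2\,(n!)^\gamma}\ ,\qquad n\ge1\ .
\end{equation}
The choice $R=R_0$ then proves the proposition.

For $n=1$, \eqref{ind} is Lemma~\ref{lem:first}. For a single cell it follows from $S_n^R=(S_1^R)^n/n!$ and $n^2\theta^{n-1}\le1$. In the remaining cases we cut $R$ into an earlier half $R_-$ and a later half $R_+$, so that $t_{R_\pm}=2^{-\gamma}t_R$. By \eqref{split},
\[
S_n^R=S_n^{R_+}+S_n^{R_-}+\sum_{k=1}^{n-1}S_k^{R_+}S_{n-k}^{R_-}\ .
\]
The induction hypothesis bounds the norm of this by the right hand side of \eqref{ind} times
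\[
2^{-n\gamma}\Big(2+\theta\sum_{k=1}^{n-1}\binom nk^{\gamma}\Big(\frac1k+\frac1{n-k}\Big)^2\Big)\le2^{1-2\gamma}+7\theta=1\ .
\]
Here we used $n\ge2$, $\binom nk\le2^n$ and $4\sum_kk^{-2}<7$.
\end{proof}

It remains to take the limit at each fixed order, where crude bounds suffice.

\begin{prop}\label{prop:limit}
In an admissible representation the integrals \eqref{Sn} converge absolutely. As $\eps\to0$, the operators $S_{n,\eps}$ and $S_{n,\eps}^*$ converge strongly on $D$, and the matrix elements of $S_{n,\eps}$ on $D\times D$ tend to those of $S_n(g)$.
\end{prop}

\begin{proof}
The operator $S_{n,\eps}$ is $i^n/n!$ times the integral over $x_1,\dots,x_n$ of the ordered product of the operators $L_c/|c|$, taken at the cells $c$ containing the points $x_j$. By \eqref{wick}, a matrix element of $S_{n,\eps}$, $S_{n,\eps}^*S_{n,\eps'}$ or $S_{n,\eps}S_{n,\eps'}^*$ is therefore a finite sum of integrals, over $n$ or $2n$ points in $R_0$, of coupling factors times
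\begin{equation}\label{integrand}
e^{-a^2\sum_{j<k}\sigma_j\sigma_k\langle\delta_j,w\delta_k\rangle}\ \big\langle\Psi',\no{W\big(a\textstyle\sum_j\sigma_j\delta_j\big)}\Psi\big\rangle\ .
\end{equation}
Here the points are numbered in the order of the factors, and $\delta_j$ belongs to the cell of side $\eps_j\in\{\eps,\eps'\}$ which contains $x_j$. The couplings and the last factor are bounded and converge as $\eps,\eps'\to0$. If no two points lie on a common light ray, the ordering eventually becomes the ordering by $u$, and $\langle\delta_j,w\delta_k\rangle\to w(x_j,x_k)$. So the integrands converge almost everywhere, in the first case to that of \eqref{Sn}. Once we have an integrable majorant, all these matrix elements converge as $\eps,\eps'\to0$ independently. This gives $\|(S_{n,\eps}-S_{n,\eps'})\Psi\|\to0$, the same for the adjoints, and the proposition.

Let $d_{jk}=|u_j-u_k|+\eps_j+\eps_k$. The mean of $\ln|u-u'|$ over the two cells lies between $\ln(d_{jk}/12e)$ and $\ln d_{jk}$. The upper bound is clear. For the lower one let $\eta=\max(\eps_j,\eps_k)$. Either $|u_j-u_k|\ge4\eta$, and then $|u-u'|\ge d_{jk}/3$, or $d_{jk}\le6\eta$, and the mean over the larger cell is at least $\ln(\eta/2e)$. Up to an $n$-dependent constant, the exponential in \eqref{integrand} is thus bounded in modulus by $\prod_{j<k}d_{jk}^{\rho\sigma_j\sigma_k}$ times the same expression in $v$.

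Among the pairs of opposite sign choose $\{j,k\}$ with minimal $d_{jk}$. If $l$ is another point, say with $\sigma_l=\sigma_j$, then $d_{lj}\le d_{lk}+d_{jk}\le2d_{lk}$. The two factors linking $l$ to the pair are thus together at most $2^\rho$. We remove the pair and repeat, until only points of one sign are left, whose factors are bounded. Hence
\[
\prod_{j<k}d_{jk}^{\rho\sigma_j\sigma_k}\le C_n\sum_{\Pi}\ \prod_{\{j,k\}\in\Pi}|u_j-u_k|^{-\rho}\ ,
\]
where $\Pi$ runs over the sets of disjoint pairs. The right hand side is locally integrable since $\rho<1$. Its product with the same function of the $v_j$ is the required majorant.
\end{proof}

\begin{thm}\label{thm:S}
Let $a^2<4\pi$. In every admissible representation, in particular in \eqref{DM}, the following holds.
\begin{enumerate}
\item The forms $S_n(g)$ are bounded operators with $\|S_n(g)\|\le C^n(n!)^{\rho/2-1}$, where $C$ depends on $g$ and $a$. The series \eqref{S} converges in norm.
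\item For $F\in\sD$, $S(F)$ is unitary, and $S(F)\in\fM(\cO)$ for every open $\cO\supset\supp F$.
\item If $\supp F$ does not meet $J_-(\supp B)$, then for all $K\in\sD$
\begin{equation}\label{bog}
S(F+K+B)=S(F+K)\,S(K)^*\,S(K+B)\ .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:bound} and \ref{prop:limit}, for any discretization of $g$ the operators $S_{n,\eps}$ converge strongly, together with their adjoints, to an operator with the form $S_n(g)$ and the stated bound. This proves (1). As the bounds are summable, $\prod_ce^{iL_c}$ converges in the same sense to $\sum_nS_n(g)$.

To include the source, move the factors $W(h_c\delta_c)$ in \eqref{circuit} to the left. By \eqref{weyl} this multiplies $g_c$ by $e^{-iar_c}$, where $r_c=\sum_{c'}\Delta_{cc'}h_{c'}$ and the sum runs over the cells standing to the right of $c$. The row and the column of $c$ contribute $O(\eps)$ to $\int|h|$, so \eqref{latticeDelta} gives $r_c=(\Delta_Rh)(x_c)+O(\eps)$. The new couplings are therefore a discretization of $g\,e^{-ia\Delta_Rh}$. The factors on the left combine to
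\[
e^{-\frac i2\sum_ch_cr_c}\,W\big(\textstyle\sum_ch_c\delta_c\big)\ \longrightarrow\ e^{-\frac i2\langle h,\Delta_Rh\rangle}\,W(h)\ .
\]
Thus $S_\eps(F)\to S(F)$ and $S_\eps(F)^*\to S(F)^*$ strongly. The operators $S_\eps(F)$ are unitary, and for small $\eps$ they lie in $\fM(\cO)$ and satisfy Lemma~\ref{lem:causal}. All three properties pass to the limit.
\end{proof}

\subsection{Construction of local observables}
We now take the algebraic adiabatic limit \cite{BF}. For $K\in\sD$ let
\[
S_K(F)=S(K)^*S(K+F)\ ,\qquad\fR_K(\cO)=\{S_K(F)\mid\supp F\subset\cO\}''\ .
\]
Relation \eqref{bog} gives
\begin{align}
S_{K+B}(F)&=S_K(F)&&\text{if }\supp B\cap J_-(\supp F)=\emptyset\ ,\label{later}\\
S_{K+B}(F)&=S_K(B)^*\,S_K(F)\,S_K(B)&&\text{if }\supp B\cap J_+(\supp F)=\emptyset\ .\label{earlier}
\end{align}
Fix $\lambda\in\R$ and let $G=(\lambda/2,0)$ be the constant which describes the interaction $\lambda\,\no{\cos a\Phi}$. A region is a bounded, connected, open set $\cO$. Let $[G]_\cO$ be the set of $K\in\sD$ which equal $G$ near $J_+(\overline\cO)\cap J_-(\overline\cO)$.

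The difference of two elements of $[G]_\cO$ is a sum $B_++B_-$, where $\supp B_\pm$ misses $J_\mp(\overline\cO)$. By \eqref{later} and \eqref{earlier}, conjugation with the single unitary $S_K(B_-)$ maps the generators for one cutoff to those for the other. The following definition is therefore independent of $K$, up to a unique normal isomorphism preserving the generators.

\begin{defi}
The local algebra $\fA(\cO)$ is the von Neumann algebra $\fR_K(\cO)$, $K\in[G]_\cO$. Its generators are denoted by $S_G(F)$.
\end{defi}

\begin{thm}\label{thm:net}
Let $a^2<4\pi$. In either representation of \cite{DM} the algebras $\fA(\cO)$ form a Haag-Kastler net:
\begin{description}
\item[Isotony] For $\cO_1\subset\cO_2$, the map $S_G(F)\mapsto S_G(F)$ extends to a normal embedding of $\fA(\cO_1)$ into $\fA(\cO_2)$. These embeddings are compatible with composition.
\item[Covariance] For each proper orthochronous Poincar\'e transformation $L$, the map $S_G(F)\mapsto S_G(L_*F)$ extends to isomorphisms $\fA(\cO)\to\fA(L\cO)$ which intertwine the embeddings.
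\item[Locality] The algebras of spacelike separated subregions of $\cO$ commute in $\fA(\cO)$.
\item[Time-slice property] If $\cO_2$ is causally convex and $\cO_1\subset\cO_2$ contains a Cauchy surface of $\cO_2$, the embedding is onto.
\end{description}
\end{thm}

\begin{proof}
Isotony follows from $[G]_{\cO_2}\subset[G]_{\cO_1}$. For spacelike separated supports, \eqref{bog} applies in both orders and gives $S_K(F)S_K(F')=S_K(F+F')=S_K(F')S_K(F)$.

The subspace $U_LD$ also has the property in Definition~\ref{def:adm}. The operators $S_n(g)$, being limits of the $S_{n,\eps}$, do not depend on the choice of the subspace, so \eqref{Sn} holds on $U_LD$ as well. The kernels in \eqref{Sn} and \eqref{S} are invariant. Hence $U_LS(F)U_L^*=S(L_*F)$, which gives covariance. The time-slice property is proved in the appendix.
\end{proof}

\section{Relation to the Thirring model}

No further estimate is needed here. We go through Mandelstam's computation \cite{Mandelstam} in the sense of \cite{BFR}, that is, in the algebra of normal ordered exponentials of $\Phi=\phi_L(u)+\phi_R(v)$ and of the dual field $\phi_L(u)-\phi_R(v)$. For $E_{l,r}=\no{e^{i(l\phi_L+r\phi_R)}}$ the product is defined by
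\begin{equation}\label{chiral}
E_{l,r}(x)E_{l',r'}(y)=(iu+0)^{\frac{ll'}{4\pi}}\,(iv+0)^{\frac{rr'}{4\pi}}\,e^{-\frac i8(lr'-rl')}\;\no{E_{l,r}(x)E_{l',r'}(y)}\ ,
\end{equation}
where $u,v$ are now the coordinates of $x-y$. For $l=r$ and $l'=r'$ this is \eqref{wick}. Put
\[
s=\frac a2+\frac{2\pi}a\ ,\quad d=\frac a2-\frac{2\pi}a\ ,\qquad
\psi_+=-i(2\pi)^{-\frac12}E_{s,d}\ ,\quad\psi_-=(2\pi)^{-\frac12}E_{-d,-s}\ ,
\]
so that $s+d=a$ and $s^2-d^2=4\pi$.

\begin{prop}
The fields $\psi_\pm$ form a Dirac field which solves the massless Thirring equations with coupling $g_T=4\pi^2/a^2-\pi$. Its mass term is $N(\overline\psi\psi)=\pi^{-1}\no{\cos a\Phi}$.
\end{prop}

\begin{proof}
At spacelike separation, exchanging the factors in \eqref{chiral} produces the phase $\exp\frac i4(\pm(ll'-rr')-(lr'-rl'))$. This is $-1$ for any two of the fields $\psi_\pm,\psi_\pm^*$. Boosts preserve \eqref{chiral} if $E_{l,r}$ is given the spin $(l^2-r^2)/8\pi$, which is $\pm\frac12$ for $\psi_\pm$. For spacelike $x-y\to0$ we find from \eqref{chiral}
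\begin{align*}
|uv|^{\frac{d^2}{4\pi}}\,\psi_+^*(x)\psi_+(y)-\frac1{2\pi iu}&\to-\frac s{2\pi}\partial_u\Phi\qquad(v/u\to0)\ ,\\
|uv|^{\frac{d^2}{4\pi}}\,\psi_-^*(x)\psi_-(y)-\frac1{2\pi iv}&\to\frac s{2\pi}\partial_v\Phi\qquad(u/v\to0)\ ,\\
|uv|^{-\frac{sd}{4\pi}}\,\psi_\mp^*(x)\psi_\pm(y)&\to\frac1{2\pi}\no{e^{\pm ia\Phi}}\ .
\end{align*}
The sum of the two limits in the last line is $N(\overline\psi\psi)$. The first two lines give the currents, which we normalize to $j_+=-\frac a{2\pi}\partial_u\Phi$ and $j_-=\frac a{2\pi}\partial_v\Phi$. Then $E_{l,r}$ has charge $a(r-l)/4\pi$ with respect to $\int(j_++j_-)\,dx^1$, so $\psi_\pm$ has charge $-1$, as it should. Differentiating the exponentials gives the Thirring equations
\[
i\partial_v\psi_+=g_T\,\no{j_-\psi_+}\ ,\qquad i\partial_u\psi_-=g_T\,\no{j_+\psi_-}\ ,\qquad g_T=-2\pi d/a\ .\qedhere
\]
\end{proof}

The mass expansion of the Thirring model is thus, term by term, the series \eqref{S}, with $g$ equal to $-m/2\pi$ times the cutoff function. By Theorem~\ref{thm:S} it converges in norm to unitaries which satisfy \eqref{bog}. This holds in the representation \eqref{DM}. It also holds in the vacuum representation of the massless Thirring observables, which is the subspace of $\mathcal H_0\otimes\ell^2(\R)$ that they generate from the vacuum.

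The observables of the massive Thirring model form the subnet of $\fA$ generated by the $S_G(g,h)$ for which $h$ is a divergence, so that it couples to the currents. The shift $\Phi\to\Phi+2\pi/a$ is implemented by $e^{2\pi ip/a}$, and by \eqref{circuit} it multiplies $S(g,h)$ by $e^{2\pi i\int h/a}$. The Thirring algebras therefore consist of invariant elements and are proper subalgebras. This is the equivalence of the two models as formulated in \cite{BFR}.

\section{Conclusion and Outlook}

The local S-matrices of the sine-Gordon model are strong limits of finite products of unitaries which already have the causal structure of the continuum theory. The bound which controls the limit uses only the Weyl relations and the wave equation. The representation enters when the limit of a single order is taken.

The condition $a^2<4\pi$ appears three times. It keeps the sector in Lemma~\ref{lem:sector} open, it is the condition $\gamma>\frac12$ for the halving argument, and it makes the kernels integrable. Beyond this value the lattice S-matrices remain unitary and causal, and it is natural to ask whether a renormalized second order estimate can take the place of Lemma~\ref{lem:first}. We have not addressed this question, nor the existence of a vacuum state for the interacting net.

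\appendix
\section{The time-slice property}

We adapt the argument of \cite{CF}. Let $\supp F\subset\cO_2$. We show that $S_K(F)\in\fR_K(\cO_1)$ for every $K\in\sD$. Since $S_{K+B}(F')=S_K(B)^*S_K(B+F')$, the algebra $\fR_K(\cO_1)$ does not change if we add to $K$ a test object supported in $\cO_1$.

Take a long compact piece of the given Cauchy surface and deform it slightly. We obtain a compact arc $I\subset\cO_1$ of a graph $\Sigma=\{x^0=\tau(x^1)\}$ with $\sup|\tau'|<1$, whose end points span an open double cone $Q\supset\supp F$. Write $F=F_0+F_++F_-$, with $F_0$ supported in $\cO_1$ and $F_\pm$ supported in $Q$, above and below $\Sigma$. By \eqref{bog},
\[
S_K(F)=S_K(F_0)\,S_{K+F_0}(F_+)\,S_{K+F_0}(F_-)\ .
\]
We may therefore assume that $\supp F$ lies on one side of $\Sigma$.

Next we add to $K$ a test object supported in $\cO_1$, very close to $I$, so that the sum vanishes near $I$. By \eqref{later} and \eqref{earlier} this changes $S_K(F)$ at most by an inner automorphism of $\fR_K(\cO_1)$. The rest of $\Sigma$ lies outside $J_-(\overline Q)$. By \eqref{later} we can remove $K$ there as well, without changing any $S_K(F')$ with $\supp F'\subset Q$. It now suffices to prove $S_K(F)\in\fR_K(\cO_1\cap Q)$ for $K=K_++K_-$, with $K_\pm$ supported above and below a slab $|x^0-\tau(x^1)|<\eta$.

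Let $N$ be the intersection of this slab with $\cO_1\cap Q$, and let $Z=S(K_-)$. For $\supp F'\subset N$, \eqref{bog} gives $ZS_K(F')Z^*=S(F')$. Thus $Z\,\fR_K(N)Z^*$ contains $\fM(N)$. This algebra equals $\fM(Q)$ by \eqref{wave}, because every test function in $Q$ differs from one in $N$ by the d'Alembertian of a test function. On the other hand,
\[
ZS_K(F)Z^*=S(K_+)^*S(K_++F)\qquad\text{or}\qquad ZS_K(F)Z^*=S(K_-+F)S(K_-)^*\ ,
\]
according to whether $F$ lies above or below $\Sigma$. By \eqref{bog} these operators do not change if $K_\pm$ is cut down to a neighborhood of $\supp K_\pm\cap J_\mp(\supp F)$, which is a compact subset of $Q$. By Theorem~\ref{thm:S}(2) they lie in $\fM(Q)$. Hence $S_K(F)\in\fR_K(N)$. \qed

\begin{thebibliography}{99}

\bibitem{BFR} D.~Bahns, K.~Fredenhagen, K.~Rejzner, ``Local nets of von Neumann algebras in the Sine-Gordon model,'' Commun. Math. Phys. {\bf 383} (2021) 1--33, arXiv:1712.02844.

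\bibitem{BPR} D.~Bahns, N.~Pinamonti, K.~Rejzner, ``Equilibrium states for the massive Sine-Gordon theory in the Lorentzian signature,'' arXiv:2103.09328.

\bibitem{BR} D.~Bahns, K.~Rejzner, ``The quantum Sine-Gordon model in perturbative AQFT,'' Commun. Math. Phys. {\bf 357} (2018) 421--446, arXiv:1609.08530.

\bibitem{BFM} G.~Benfatto, P.~Falco, V.~Mastropietro, ``Massless Sine-Gordon and massive Thirring models: proof of Coleman's equivalence,'' Commun. Math. Phys. {\bf 285} (2009) 713--762.

\bibitem{BF} R.~Brunetti, K.~Fredenhagen, ``Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds,'' Commun. Math. Phys. {\bf 208} (2000) 623--661.

\bibitem{BMT} D.~Buchholz, G.~Mack, I.~Todorov, ``The current algebra on the circle as a germ of local field theories,'' Nucl. Phys. Proc. Suppl. {\bf 5B} (1988) 20--56.

\bibitem{CFM} D.~Cadamuro, M.~B.~Fr\"ob, C.~Moreira Ferrera, ``The Sine-Gordon QFT in de Sitter spacetime,'' arXiv:2404.12324.

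\bibitem{CF} B.~Chilian, K.~Fredenhagen, ``The time slice axiom in perturbative quantum field theory on globally hyperbolic spacetimes,'' Commun. Math. Phys. {\bf 287} (2009) 513--522.

\bibitem{Coleman} S.~Coleman, ``Quantum sine-Gordon equation as the massive Thirring model,'' Phys. Rev. {\bf D11} (1975) 2088--2097.

\bibitem{CS} F.~Constantinescu, G.~Scharf, ``Smeared and unsmeared chiral vertex operators,'' arXiv:hep-th/9712174.

\bibitem{DM} J.~Derezi\'nski, K.~A.~Meissner, ``Quantum massless field in 1+1 dimensions,'' Lect. Notes Phys. {\bf 690} (2006) 107, arXiv:math-ph/0408057.

\bibitem{DdV} C.~Destri, H.~J.~de Vega, ``Light-cone lattice approach to fermionic theories in 2D: the massive Thirring model,'' Nucl. Phys. {\bf B290} (1987) 363--391.

\bibitem{EG} H.~Epstein, V.~Glaser, ``The role of locality in perturbation theory,'' Ann. Inst. H. Poincar\'e {\bf A19} (1973) 211--295.

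\bibitem{FV} L.~D.~Faddeev, A.~Yu.~Volkov, ``Hirota equation as an example of an integrable symplectic map,'' Lett. Math. Phys. {\bf 32} (1994) 125--135.

\bibitem{Fr} J.~Fr\"ohlich, ``Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems,'' Commun. Math. Phys. {\bf 47} (1976) 233--268.

\bibitem{Gubinelli} M.~Gubinelli, ``Ramification of rough paths,'' J. Differential Equations {\bf 248} (2010) 693--721.

\bibitem{LRV} H.~Lacoin, R.~Rhodes, V.~Vargas, ``Complex Gaussian multiplicative chaos,'' Commun. Math. Phys. {\bf 337} (2015) 569--632.

\bibitem{Lyons} T.~Lyons, ``Differential equations driven by rough signals (I): an extension of an inequality of L.~C.~Young,'' Math. Res. Lett. {\bf 1} (1994) 451--464.

\bibitem{Mandelstam} S.~Mandelstam, ``Soliton operators for the quantized sine-Gordon equation,'' Phys. Rev. {\bf D11} (1975) 3026--3030.

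\bibitem{Rehren} K.-H.~Rehren, ``Bounded Bose fields,'' Lett. Math. Phys. {\bf 40} (1997) 299--306.

\bibitem{Young} L.~C.~Young, ``An inequality of the H\"older type, connected with Stieltjes integration,'' Acta Math. {\bf 67} (1936) 251--282.

\end{thebibliography}
\end{document}
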